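\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{setting}[theorem]{Basic setting}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hh}{\widehat{\mathfrak{h}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\pp}{\mathfrak{p}}
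\newcommand{\tf}{\mathfrak{t}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}

\title[Invariant differential operators and arbitrary overgroups]{Invariant differential operators on spherical homogeneous spaces with arbitrary overgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/H$ be a compact spherical homogeneous space on which a larger compact connected group $\tG$ acts. For simple $\tG$, Kassel and Kobayashi described the ring $\D_G(X)$ of invariant differential operators by a case-by-case computation. We remove the assumption on $\tG$. We show that $\D_G(X)$ is always generated by $\D_{\tG}(X)$ and the center of the enveloping algebra of a proper subgroup of $G$, and we give exact criteria for the two other natural pairs of subalgebras to generate it compatibly with orders. Without classifying spaces or overgroups, we prove that $\D_G(X)$ is a polynomial ring over $\D_{\tG}(X)$, construct a canonical fibration of $X$, and obtain one formula for all transfer maps. The tensor product decomposition known for simple $\tG$ fails in general, and we determine what replaces it.
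\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A homogeneous space $X=G/H$ of a compact connected Lie group is \emph{spherical} if a Borel subgroup of $G_\C$ has an open orbit in $X_\C$, or equivalently if $L^2(X)$ is multiplicity-free. The ring $\D_G(X)$ of invariant differential operators is then a polynomial ring in $\rank G/H$ variables \cite{Kn94b}. When the action extends to a larger group $\tG$, the position of $\D_{\tG}(X)$ inside $\D_G(X)$ governs branching laws from $\tG$ to $G$, and spectral analysis on quotients of the real forms of $X$ \cite{Ko,KK1,KK2,MO}. We study this inclusion in the following setting.

\begin{setting}\label{setting}
Let $\tG$ be a compact connected Lie group and $G$ a closed connected subgroup acting transitively and spherically on $X=\tG/\tH$. We write $X=G/H$. We assume that $H$ is connected and that $[G,G]$ acts nontrivially on $X$.
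\end{setting}

The last assumption only excludes tori. The connectedness of $H$ is achieved by a finite covering, which changes none of the algebras below (Lemma~\ref{lem:normalizer}). We put $\widehat H=N_G(H)^0$.

\subsection{Three subalgebras of $\D_G(X)$}

An \emph{intermediate subgroup} is a closed connected subgroup $K$ with $H\subset K\subset G$. Invariant operators on the fiber $F=K/H$ act along the fibers of $X\to G/K$, so we regard $\D_K(F)$ as a subalgebra of $\D_G(X)$. Let $Z(\g)$ be the center of the complex enveloping algebra of $\g$. Left and right differentiation give homomorphisms
$$\dd\ell:Z(\g)\to\D_G(X),\qquad \dd r:Z(\kk)\to\D_K(F).$$

Kassel and Kobayashi \cite[Th.\,1.3 \& 1.5]{KK1} treat the case where $\tG$ is simple and $G\neq\tG$, with $K$ a maximal proper intermediate subgroup. They show that $\D_G(X)$ is generated by $\dd r(Z(\kk))$ together with either $\D_{\tG}(X)$ or $\dd\ell(Z(\g))$, that in most cases these last two algebras also generate it, and that
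\begin{equation}\label{eq:KK}
\D_G(X)\simeq\D_{\tG}(X)\otimes\D_K(F).
\end{equation}
Their proof runs through the list of all triples $(\tG,\tH,G)$. They also treat one triple with $\tG$ not simple, for which $\dd\ell(Z(\g))$ and $\dd r(Z(\kk))$ do not generate.

Filter the centers by degree and $\D_{\tG}(X)$ by order. We say that two of these algebras \emph{strictly generate} $\D_G(X)$ if every operator of order $m$ is a sum of products $ab$ of their images with $\deg a+\deg b\leq m$. The nontrivial indecomposable summands of the pair $(\g,\hh)$ will be called the \emph{factors} of $X$.

\begin{theorem}\label{thm:main}
In the setting~\ref{setting}, there is an intermediate subgroup $L\neq G$, given explicitly in Section~\ref{sec:explicit}, with the following properties.
\begin{enumerate}
\item $\D_{\tG}(X)$ and $Z(\lf)$ strictly generate $\D_G(X)$.
\item $Z(\g)$ and $Z(\lf)$ strictly generate $\D_G(X)$ if and only if no factor of $X$ is one of
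\begin{gather*}
(\ee_6,\so_{10}+\uu_1),\quad(\ee_6,\mathfrak f_4),\quad(\ee_7,\ee_6+\uu_1),\quad(\ee_8,\ee_7+\su_2),\\
(\so_8,\g_2),\quad(\so_{10},\spin_7+\so_2),\quad(\ssp_{n+2}+\ssp_2,\ \ssp_n+\ssp_2)\ \ (n\geq2).
\end{gather*}
\item $\D_{\tG}(X)$ and $Z(\g)$ strictly generate $\D_G(X)$ if and only if every $G$-invariant vector field on $X$ is the sum of a $\tG$-invariant one and of one induced by the center of $\g$.
\end{enumerate}
\end{theorem}

\subsection{Generators and relations for $\D_G(X)$}

Call an intermediate subgroup $K$ \emph{generating} if $\D_{\tG}(X)$ and $\D_K(F)$ generate $\D_G(X)$. The next theorem underlies Theorem~\ref{thm:main}. Its proof uses only the general theory of spherical varieties, including the list of possible spherical roots.

\begin{theorem}\label{thm:structure}
In the setting~\ref{setting}, the following hold.
\begin{enumerate}
\item The little Weyl group of $\tG/\tH$ is a direct factor of that of $G/H$, and $\D_G(X)$ is a polynomial ring over $\D_{\tG}(X)$.
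\item There is a smallest generating subgroup $K_X$ containing $\widehat H$, and $K_X\neq G$. If $X$ has no nonzero $\tG$-invariant vector field, then every generating subgroup contains $K_X$.
\item For any generating $K$, multiplication gives an isomorphism
$$\D_{\tG}(X)\otimes_A\D_K(F)\overset{\sim}{\longrightarrow}\D_G(X),\qquad A:=\D_{\tG}(X)\cap\D_K(F),$$
and $A$ is a polynomial ring in $\rank\tG/\tH+\rank K/H-\rank G/H$ variables.
\item Suppose $\tG/\tH$ is isotropy irreducible. Then $K=K_X$ contains every proper intermediate subgroup, and $A=\C$. For the Casimir elements of any invariant inner products, $\dd\ell(C_{\tG})\in a\,\dd\ell(C_G)+\D_K(F)$ for some $a>0$.
\end{enumerate}
\end{theorem}

All spaces $\tG/\tH$ in \cite[Table 1.1]{KK1} are isotropy irreducible. Thus (4) gives a uniform proof of \eqref{eq:KK}, and for those triples $L=K_X$ is the subgroup used in \cite{KK1}. In general the ring $A$ cannot be avoided: for $X=S^{4n+3}\times S^3$ with a suitable action, \eqref{eq:KK} fails for \emph{every} intermediate subgroup (Example~\ref{ex:tensor}).

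\subsection{Transfer maps}

Let $K$ be generating and let $\tau$ be an irreducible $K$-submodule of $C^\infty(F)$. A function $f$ on $X$ has \emph{type $\tau$} if $k\mapsto f(gkH)$ belongs to $\tau$ for all $g\in G$. We use the notation of Sections \ref{sec:reminders} and~\ref{sec:splitting}. In particular, $p:\af^*\to\widetilde\af^*$ and $r:\af^*\to\af_F^*$ are the linear maps describing the branching from $\tG$ to $G$ and from $G$ to $K$, and $\widetilde\gamma$ is the Harish-Chandra isomorphism of $\tG/\tH$. We shall see that $p$ has a linear section $s$ whose image is stable under the little Weyl group and contains $\ker r$.

\begin{theorem}\label{thm:transfer}
Choose $\lambda\in\Lambda^+$ such that $r(\lambda)$ is the highest weight of $\tau$, and set
$$S_\tau(x)=\lambda+\rho+s\big(x-p(\lambda)-\widetilde\rho_X\big),\qquad x\in\widetilde\af^*_\C .$$
This does not depend on $\lambda$. If $f$ has type $\tau$ and $Df=\widetilde\gamma(D)(x)f$ for all $D\in\D_{\tG}(X)$, then $Z(\g)$ acts on $f$ by the infinitesimal character $S_\tau(x)$.

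Conversely, if $\dd\ell(Z(\g))$ and $\D_K(F)$ generate $\D_G(X)$, then every $Z(\g)$-eigenfunction of type $\tau$ is a $\D_{\tG}(X)$-eigenfunction.
\end{theorem}

The converse applies to $K=L$ outside the list in Theorem~\ref{thm:main}.(2). For simple $\tG$, the maps $S_\tau$ were computed separately for each triple in \cite[\S\,6]{KK1}.

\subsection{Application to noncompact real forms}

Identities among invariant operators continue holomorphically to $X_\C$. Hence Theorem~\ref{thm:transfer} holds on $G_\R/H$ for any real form $G_\R$ containing $K$. For proper actions one wants $K$ to be a maximal compact subgroup of $G_\R$. The next result, applied to a compatible Cartan involution, allows this choice.

\begin{theorem}\label{thm:real}
In the setting~\ref{setting}, let $\theta$ be an involutive automorphism of $\tG$ that preserves $G$ and $\tH$ and is trivial on $H$. Then $(G^\theta)^0$ is generating.
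\end{theorem}

\subsection{Remarks}

The method of comparing operators through their eigenvalues, using the maps $p$ and $r$, comes from \cite{Ko} and \cite[\S\,4]{KK1}. Bravi and Gandini \cite{BG} use the same two maps for several spaces with simple $G$, and check in each case that the spherical root system splits. Pezzini \cite{Pe} compares spherical roots under two groups acting on a wonderful variety or a regular embedding. For a group manifold $X$, the pair in Theorem~\ref{thm:main}.(3) goes back to Knop \cite{Kn90b}. Results close to Theorem~\ref{thm:real} were obtained by classification in \cite{KK2}, for simple real overgroups and group manifolds, and by Mehdi and Olbrich \cite{MO}, for symmetric $\tG/\tH$; both works contain Casimir relations.

Unlike Theorems \ref{thm:structure}--\ref{thm:real}, Theorem~\ref{thm:main} uses the classification of spherical pairs $(\g,\h)$. It does not use any classification of overgroups. The ``only if'' parts of Theorem~\ref{thm:main} concern strict generation; we do not decide when generation with loss of order is possible.

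\subsection{Organization of the paper}

Section~\ref{sec:reminders} recalls Knop's theorem. Section~\ref{sec:splitting} locates $\D_{\tG}(X)$ and $\D_K(F)$ in $\D_G(X)$. We prove Theorem~\ref{thm:structure} in Section~\ref{sec:fibration}, Theorems \ref{thm:transfer} and~\ref{thm:real} in Section~\ref{sec:transfer}, and Theorem~\ref{thm:main} in Section~\ref{sec:explicit}. Section~\ref{sec:examples} contains two counterexamples.

\section{Reminders and basic facts}\label{sec:reminders}

In this section $X=G/H$ is any compact spherical space, with $G$ connected.

\subsection{The Harish-Chandra isomorphism}

Fix a Borel subgroup $B$ of $G_\C$ and an invariant inner product on $\g$. Let $\tf^*$ be the real span of the weights, $S$ the set of simple roots, $W_G$ the Weyl group and $\rho$ the half-sum of the positive roots. The algebra of $G$-finite functions decomposes as
$$\OO(X)=\bigoplus_{\lambda\in\Lambda^+}V_\lambda ,$$
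where $V_\lambda$ is irreducible with highest weight $\lambda$. The monoid $\Lambda^+$ generates a lattice $\Lambda$ in a subspace $\af^*\subset\tf^*$ of dimension $\rank G/H$. Let $\rho_X$ be the orthogonal projection of $\rho$ to $\af^*$. Duality of representations defines a linear isometry $\lambda\mapsto\lambda^*$, and $\overline{V_\lambda}=V_{\lambda^*}$. We write $V_\lambda V_\mu$ for the span of all products.

\begin{fact}[Brion \cite{Br90}, Knop \cite{Kn90a,Kn91,Kn94a,Kn94b}]\label{fact:Knop}
\
\begin{enumerate}
\item The cone $\mathcal T$ generated by all $\lambda+\mu-\nu$ with $V_\nu\subset V_\lambda V_\mu$ is generated by a linearly independent set $\Sigma\subset\Lambda$, the \emph{spherical roots}. They form a simple system for a finite group $W$ generated by orthogonal reflections of $\af^*$, the \emph{little Weyl group}.
\item There is an algebra isomorphism $\gamma:\D_G(X)\to\C[\af^*]^W$ such that $D$ acts on $V_\lambda$ by $\gamma(D)(\lambda+\rho_X)$. The degree of $\gamma(D)$ is the order of $D$.
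\end{enumerate}
\end{fact}

In particular, $\gamma(\dd\ell(z))(\zeta)$ is the value at $z\in Z(\g)$ of the infinitesimal character $\zeta+\rho-\rho_X$.

\begin{lemma}\label{lem:dual}
Duality preserves every $W$-stable subspace of $\af^*$. Every self-dual vector of $\af^*$, in particular $\rho_X$, lies in the span $\R\Sigma$.
\end{lemma}

\begin{proof}
The transpose of $D\in\D_G(X)$ acts on $V_\lambda$ by the scalar by which $D$ acts on $V_{\lambda^*}$. If $D$ has order $m$, the two principal symbols differ by $(-1)^m$. Thus $f(\zeta^*)=f(-\zeta)$ for all homogeneous $f\in\C[\af^*]^W$, and so $\zeta^*\in-W\zeta$. Both claims follow, because $\R\Sigma$ is the orthogonal complement of the $W$-fixed vectors.
\end{proof}

The $G$-invariant complex vector fields are the $\dd r(Y)$ with $Y\in\hh_\C$. By Lemma~\ref{lem:dual}, $\gamma$ identifies them with the $W$-invariant linear forms.

\begin{lemma}\label{lem:normalizer}
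Every $G$-equivariant diffeomorphism of $X$ commutes with $\D_G(X)$. Consequently $\D_G(G/H^0)=\D_G(G/H)$, and $H$ and $\widehat H$ have the same invariant polynomials on $\h^\perp\subset\g$.
\end{lemma}

\begin{proof}
Such a diffeomorphism acts by a scalar on each $V_\lambda$. Apply this to the deck transformations of the spherical space $G/H^0$, and to the right action of $\widehat H$, recalling that the principal symbols of $\D_G(X)$ form the ring $\C[\h^\perp]^H$.
\end{proof}

The action of an overgroup $\tG$ lifts to an action on $G/H^0$ of a finite covering of $\tG$ containing $G$. This justifies the assumption that $H$ is connected.

\subsection{Subalgebras attached to $W$-stable subspaces}

For a $W$-stable subspace $\uu\subset\af^*$ we set
$$\D[\uu]=\gamma^{-1}\big(\C[\af^*/\uu]^W\big).$$

\begin{lemma}\label{lem:Du}
Let $\uu,\uu'$ be $W$-stable.
\begin{enumerate}
\item $\D[\uu]$ is a polynomial ring in $\dim\af^*/\uu$ variables, and $\D[\uu]\subset\D[\uu']$ if and only if $\uu'\subset\uu$.
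\item $\D[\uu]\cap\D[\uu']=\D[\uu+\uu']$, and multiplication is an isomorphism of filtered algebras
$$\D[\uu]\otimes_{\D[\uu+\uu']}\D[\uu']\simeq\D[\uu\cap\uu'].$$
\item $Z(\g)$ and $\D[\uu]$ strictly generate $\D_G(X)$ if and only if the restriction map $\C[\tf^*]^{W_G}\to\C[\uu]^W$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\af^*=\af_0\oplus\af_1\oplus\dots\oplus\af_q$ and $W=W_1\times\dots\times W_q$, where $\af_0$ is the fixed space and $W_i$ acts irreducibly on $\af_i$. A $W$-stable subspace has the form $\uu=\uu_0\oplus\bigoplus_{i\in I}\af_i$ with $\uu_0\subset\af_0$, and then
$$\C[\af^*/\uu]^W=\C[\af_0/\uu_0]\otimes\bigotimes_{i\notin I}\C[\af_i]^{W_i}.$$
This gives (1) and (2), by Chevalley's theorem.

For (3), the leading terms coming from $Z(\g)$ are the restrictions of homogeneous $W_G$-invariants. The restriction $\C[\af^*]^W\to\C[\uu]^W$ is onto, and its kernel is the ideal generated by the homogeneous elements of positive degree in $\C[\af^*/\uu]^W$. The claim follows by induction on the degree.
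\end{proof}

\section{Splitting of the little Weyl group}\label{sec:splitting}

We return to the setting~\ref{setting} and fix an intermediate subgroup $K$. Objects attached to $\tG/\tH$ carry a tilde, and those attached to $F=K/H$ an index $F$.

As in \cite[Lem.\,4.2]{KK1}, multiplicity-freeness has two consequences. First, $\tG/\tH$ is spherical, and each $V_\lambda$ lies in a unique $\widetilde V_{p(\lambda)}$. Second, $\mathrm{Hom}_K(V_\lambda,\OO(F))=\mathrm{Hom}_G(V_\lambda,\OO(X))$ is spanned by the restriction of functions. Hence $F$ is spherical and $V_\lambda|_F$ is an irreducible $K$-module $V^F_{r(\lambda)}$. We obtain surjections
$$p:\Lambda^+\to\widetilde\Lambda^+,\qquad r:\Lambda^+\to\Lambda_F^+ .$$

\begin{lemma}\label{lem:pr}
The maps $p$ and $r$ extend to linear surjections $\af^*\to\widetilde\af^*$ and $\af^*\to\af_F^*$. They send $\mathcal T$ onto $\widetilde{\mathcal T}$ and $\mathcal T_F$, respectively.
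\end{lemma}

\begin{proof}
The weight $p(\lambda)$ is the only element of $\widetilde\Lambda^+$ whose representation contains a copy of $V_\lambda$. Likewise $r(\lambda)$ is the only element of $\Lambda_F^+$ whose representation occurs in $V_\lambda$. The pairs of highest weights occurring in a branching law form a monoid, as one sees by taking Cartan products of highest weight vectors of the subgroup. Hence $p$ and $r$ are additive. Next,
$$\widetilde V_{\widetilde\lambda}\widetilde V_{\widetilde\mu}=\sum_{p(\lambda)=\widetilde\lambda,\ p(\mu)=\widetilde\mu}V_\lambda V_\mu,\qquad (V_\lambda V_\mu)|_F=V^F_{r(\lambda)}V^F_{r(\mu)} .$$
By multiplicity-freeness, $p$ and $r$ therefore map the set of triples $(\lambda,\mu,\nu)$ with $V_\nu\subset V_\lambda V_\mu$ onto the corresponding sets for $\tG/\tH$ and $F$.
\end{proof}

We set $\ee=\ker p$ and $\bb_K=\ker r$.

\begin{proposition}\label{prop:split}
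The subspaces $\ee$ and $\bb_K$ are $W$-stable, and
$$\D_{\tG}(X)=\D[\ee],\qquad \D_K(F)=\D[\bb_K].$$
Moreover $p(\rho_X)=\widetilde\rho_X$, and $p$ induces an isomorphism from the subgroup of $W$ generated by the reflections $s_\sigma$, $\sigma\in\Sigma\smallsetminus\ee$, onto $\widetilde W$.
\end{proposition}

\begin{proof}
An operator $D\in\D_{\tG}(X)$ acts on $V_\lambda$ by the same scalar as on $\widetilde V_{p(\lambda)}$. As $\Lambda^+$ is Zariski-dense in $\af^*$, we get
$$\gamma(D)=\widetilde\gamma(D)\circ\phi,\qquad\text{where }\ \phi(\zeta)=p(\zeta)+c,\quad c=\widetilde\rho_X-p(\rho_X).$$
Let $w\in W$. Since $\gamma(D)$ is $W$-invariant and invariants separate $\widetilde W$-orbits, $\phi(w\zeta)\in\widetilde W\phi(\zeta)$ for all $\zeta$. A real vector space is not a finite union of proper affine subspaces, so $\phi\circ w=\widetilde w\circ\phi$ for some $\widetilde w\in\widetilde W$. This means that $p\circ w=\widetilde w\circ p$ and $\widetilde wc=c$. Thus $\ee$ is $W$-stable and $w\mapsto\widetilde w$ is a homomorphism.

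Each $\sigma\in\Sigma$ now lies in $\ee$ or in $\ee^\perp$. The vectors $p(\sigma)$ with $\sigma\notin\ee$ are linearly independent, and they generate $\widetilde{\mathcal T}$ by Lemma~\ref{lem:pr}. So they are, up to positive scalars, the elements of $\widetilde\Sigma$. For such $\sigma$, the element $\widetilde{s_\sigma}$ is an orthogonal reflection negating $p(\sigma)$. Hence these reflections generate a subgroup of $W$ that maps isomorphically onto $\widetilde W$.

It follows that $c$ is $\widetilde W$-fixed. But $c\in\R\widetilde\Sigma$ by Lemma~\ref{lem:dual}, so $c=0$. Therefore
$$\gamma(\D_{\tG}(X))=p^*\C[\widetilde\af^*]^{\widetilde W}=\C[\af^*/\ee]^W .$$
An operator in $\D_K(F)$ acts on $V_\lambda$ by the same scalar as on $V^F_{r(\lambda)}$, so the same argument applies with $r$ in place of $p$.
\end{proof}

With Lemma~\ref{lem:Du}.(2), this gives the criterion
\begin{equation}\label{eq:criterion}
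K\text{ is generating}\iff\ee\cap\bb_K=\{0\}.
\end{equation}
Since $\widetilde V_0$ consists of the constants, we also have
\begin{equation}\label{eq:noweight}
\Lambda^+\cap\ee=\{0\}.
\end{equation}

\section{The canonical fibration}\label{sec:fibration}

\subsection{From subspaces to subgroups}

The functions in $V_\lambda$ come from $G/K$ if and only if $r(\lambda)=0$. Thus the weight monoid of $G/K$ is $\Lambda^+\cap\bb_K$. This monoid determines $K$, and reverses inclusions.

\begin{proposition}\label{prop:Ku}
For each $W$-stable $\uu\subset\af^*$ there is an intermediate subgroup $K(\uu)$ such that $G/K(\uu)$ has weight monoid $\Lambda^+\cap\uu$. For any intermediate $K$, we have $\bb_K\subset\uu$ if and only if $K\supset K(\uu)$.
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{eq:shift}
\mu\in\Lambda^+\cap\uu,\quad V_\nu\subset V_\lambda V_\mu\quad\Longrightarrow\quad\nu-\lambda\in\uu .
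\end{equation}
Indeed, some integral $\int_Xf_1f_2\overline{f_3}$ with $(f_1,f_2,f_3)\in V_\lambda\times V_\mu\times V_\nu$ is nonzero, so $V_\lambda\subset V_\nu V_{\mu^*}$. Hence $\lambda+\mu-\nu$ and $\nu+\mu^*-\lambda$ both lie in $\mathcal T$. Since $\mu^*\in\uu$ by Lemma~\ref{lem:dual}, their projections to $\uu^\perp$ are opposite. They lie in the cone generated by $\Sigma\cap\uu^\perp$, which contains no line. So they vanish, proving \eqref{eq:shift}.

Therefore $\mathcal A=\bigoplus_{\mu\in\Lambda^+\cap\uu}V_\mu$ is a unital subalgebra, stable under $G$ and under complex conjugation. Let $K_1\supset H$ be the stabilizer of the linear form on $\mathcal A$ given by evaluation at the base point. By the Stone--Weierstrass theorem, $\mathcal A=\OO(G/K_1)$. Let $K(\uu)=K_1^0$.

By \eqref{eq:shift}, each $D\in\D[\uu]$ commutes with multiplication by elements of $\mathcal A$, hence by elements of $C^\infty(G/K_1)$. So $D$ differentiates only along the fibers of $X\to G/K_1$. Being $G$-invariant, it belongs to $\D_{K(\uu)}(K(\uu)/H)=\D[\bb_{K(\uu)}]$. Thus $\bb_{K(\uu)}\subset\uu$. It follows that $\OO(G/K(\uu))\subset\mathcal A$, and so $K(\uu)=K_1$.

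If $K\supset K(\uu)$, then $\D[\bb_K]\supset\D[\bb_{K(\uu)}]$, so $\bb_K\subset\uu$. Conversely, if $\bb_K\subset\uu$, then $\OO(G/K)\subset\mathcal A$, so $K\supset K(\uu)$.
\end{proof}

If $\uu$ is the smallest $W$-stable subspace containing the weights of $G/K$, then $\uu\subset\bb_K$ and $K(\uu)=K$. Hence
\begin{equation}\label{eq:span}
\bb_K\text{ is the smallest $W$-stable subspace containing the weights of }G/K .
\end{equation}

\subsection{Existence of a proper fibration}

To see that the subgroups we need are proper, we must find nonzero weights in certain $W$-stable subspaces.

\begin{proposition}\label{prop:proper}
Let $\Sigma=\Sigma_1\sqcup\Sigma_2$ be a partition into mutually orthogonal subsets. Then $\R\Sigma_1$ or $\R\Sigma_2$ contains a nonzero element of $\Lambda^+$.
\end{proposition}

The proof uses the \emph{colors}, that is, the $B$-stable prime divisors $E$ of $X_\C$. The order of vanishing of $B$-eigenfunctions along $E$ is a linear form $v_E$ on $\af^*$, and
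$$\Lambda^+=\{\lambda\in\Lambda: v_E(\lambda)\geq0\text{ for all }E\}.$$
A simple root \emph{moves} $E$ if the corresponding minimal parabolic subgroup does not preserve $E$. The set $S^p$ of simple roots moving no color is orthogonal to $\af^*$. Since $[G,G]$ acts nontrivially, there is at least one color.

\begin{fact}[\cite{Lu}; see also {\cite[\S\,1]{BL}} and {\cite[\S\,30]{Ti}}]\label{fact:Luna}
\
\begin{enumerate}
\item A root $\alpha\in S\smallsetminus S^p$ moves one or two colors. If it moves just one, $E$, then $v_E$ is a positive multiple of $\alpha^\vee|_{\af^*}$. If it moves two, $E$ and $E'$, then $v_E+v_{E'}=\alpha^\vee|_{\af^*}$ and $\alpha$ is proportional to a spherical root.
\item If $\alpha$ moves just one color and $\beta\neq\alpha$ also moves it, then $\alpha^\vee=\beta^\vee$ on $\af^*$ and $\alpha+\beta$ is proportional to a spherical root.
\item Each $\sigma\in\Sigma$ is a nonnegative combination of simple roots. Its support is connected or consists of two orthogonal roots, and has at most two elements outside $S^p$. If there are two, they have the same coefficient in $\sigma$, with one exception: $\supp\sigma$ has type $C_n$ with $n\geq3$, the two elements are $\alpha_1,\alpha_2$, and $\sigma=\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$.
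\end{enumerate}
\end{fact}

Statement (3) is read off from the table of spherical roots and their compatibility with $S^p$. We write $\supp\Sigma_i$ for the union of the supports of the elements of $\Sigma_i$.

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
After a finite covering, we may assume that $\C[G_\C]$ is factorial. The preimage in $G_\C$ of a color $E$ then has an equation $f$. It is a highest weight vector for the left action, and transforms by a character of $H$ on the right. Its weight $\omega$ is orthogonal to the simple roots that do not move $E$. Multiply $f$ by a highest weight vector of the complex conjugate of the module that it generates. The product is right $H$-invariant and vanishes on $E$. Thus
$$\mu_E:=\omega+\omega^*\in\Lambda^+,\qquad v_E(\mu_E)>0 .$$
By Lemma~\ref{lem:dual}, $\mu_E\in\R\Sigma$. If no element of $\supp\Sigma_i$ moves $E$, then $\omega$ and $\omega^*$ are orthogonal to $\Sigma_i$, and $\mu_E$ is the desired weight in $\R\Sigma_{3-i}$. We may therefore assume:
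\begin{equation}\label{eq:cover}
\text{every color is moved by an element of }\supp\Sigma_1\text{ and by an element of }\supp\Sigma_2 .
\end{equation}
Write $\lambda=\sum_E\mu_E=\lambda_1+\lambda_2$ with $\lambda_i\in\R\Sigma_i$, and set $x_i(\alpha)=\langle\alpha,\lambda_i\rangle$. Then $v_E(\lambda)>0$ for all $E$, so $x_1+x_2>0$ on $S\smallsetminus S^p$. Call $\alpha\in S$ \emph{mixed} if $x_1(\alpha)x_2(\alpha)<0$.

\smallskip
\emph{Step 1: no simple root is mixed.} Every spherical root is orthogonal to $\lambda_1$ or to $\lambda_2$. By Fact~\ref{fact:Luna}.(1)--(2), a mixed root therefore moves just one color, and no other root moves that color. By \eqref{eq:cover}, a mixed root lies in $\supp\Sigma_1\cap\supp\Sigma_2$.

Suppose that mixed roots exist. Let $M>0$ be the largest of the numbers $x_i(\alpha)$ with $\alpha$ mixed and $i\in\{1,2\}$; say $M=x_2(\alpha)$. Choose $\sigma\in\Sigma_1$ with $\alpha\in\supp\sigma$. Since $\langle\sigma,\lambda_2\rangle=0$, the support of $\sigma$ has a second element $\beta\notin S^p$, and the coefficients $n_\alpha,n_\beta$ of $\sigma$ satisfy $n_\alpha M+n_\beta x_2(\beta)=0$. Thus $\beta$ is mixed and $x_1(\beta)>(n_\alpha/n_\beta)M$. The maximality of $M$ forces $n_\alpha<n_\beta$. So $\sigma$ is the exceptional root of Fact~\ref{fact:Luna}.(3), with $\alpha=\alpha_1$ and $\beta=\alpha_2$.

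Choose $\sigma'\in\Sigma_2$ with $\alpha_2\in\supp\sigma'$. Since $\sigma'$ is orthogonal to $\alpha_3\in S^p$, its support contains $\alpha_3$, and is therefore connected. We have $\langle\sigma,\alpha_2\rangle>0$, and $\langle\sigma,\alpha_j\rangle=0$ for $j\neq2$. As $\langle\sigma,\sigma'\rangle=0$, there is a root $\delta\in\supp\sigma'\smallsetminus\supp\sigma$ with $\langle\sigma,\delta\rangle<0$. Then $\delta\notin S^p$, so $\alpha_1\notin\supp\sigma'$. By connectedness, $\delta$ is not attached to $\alpha_1$ in the Dynkin diagram. The only remaining possibility is that $n=3$ and $\alpha_1,\alpha_2,\alpha_3,\delta$ form a diagram $F_4$. Then $\supp\sigma'=\{\delta,\alpha_3,\alpha_2\}$ has type $B_3$, so $\delta$ and $\alpha_2$ have equal coefficients in $\sigma'$. If long roots have squared length $2$, then $\langle\sigma,\delta+\alpha_2\rangle=-1+\frac12$. Hence $\langle\sigma,\sigma'\rangle\neq0$, a contradiction.

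\smallskip
\emph{Step 2: $v_E(\lambda_i)\geq0$ for all $E$ and $i$.} By Step 1, $\lambda_1$ and $\lambda_2$ are dominant, so $x_i$ vanishes on $\supp\Sigma_{3-i}$. Call a color $E$ mixed if $v_E(\lambda_1)v_E(\lambda_2)<0$, and suppose that there is one. Let $M>0$ be the largest of the numbers $v_E(\lambda_i)$ with $E$ mixed; say $M=v_E(\lambda_2)$. By \eqref{eq:cover}, some $\alpha\in\supp\Sigma_1$ moves $E$. As $v_E(\lambda_1)<0\leq x_1(\alpha)$, the root $\alpha$ moves a second color $E'$. From $x_2(\alpha)=0$ we get $v_{E'}(\lambda_2)=-M$. Then $E'$ is mixed and $v_{E'}(\lambda_1)>M$, a contradiction.

\smallskip
The vectors $\lambda_1,\lambda_2$ lie in $\Lambda\otimes\mathbb Q$ and are not both zero. By Step 2, positive multiples of them belong to $\Lambda^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

From now on we set
$$\Sigma_1=\Sigma\cap\ee,\qquad\Sigma_2=\Sigma\smallsetminus\ee,\qquad\df=\R\Sigma_2 .$$

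(1) The first claim follows from Proposition~\ref{prop:split}, since $\Sigma_1\perp\Sigma_2$. The second follows from $\D_G(X)=\D[\ee]\otimes\D[\ee^\perp]$.

(2) We have $K\supset\widehat H$ if and only if all invariant vector fields belong to $\D_K(F)=\D[\bb_K]$, that is, if and only if $\bb_K\subset\R\Sigma$. By \eqref{eq:criterion}, $K$ is generating and contains $\widehat H$ exactly when $\bb_K\subset\df$. By Proposition~\ref{prop:Ku}, the smallest such subgroup is $K_X:=K(\df)$. Proposition~\ref{prop:proper} and \eqref{eq:noweight} give $\Lambda^+\cap\df\neq\{0\}$, so $K_X\neq G$.

If there is no nonzero $\tG$-invariant vector field, then $\ee$ contains all $W$-fixed vectors and $\df=\ee^\perp$. In that case $\ee\cap\bb_K=\{0\}$ already implies $\bb_K\subset\df$.

(3) This follows from \eqref{eq:criterion} and Lemma~\ref{lem:Du}, with $A=\D[\ee+\bb_K]$.

(4) There is only one $\tG$-invariant metric up to scale, hence only one $\widetilde W$-invariant quadratic form. So $W$ acts irreducibly on $\ee^\perp\simeq\widetilde\af^*$. Since $\df\neq\{0\}$ by (2), we get $\df=\ee^\perp$, and this representation of $W$ is nontrivial. If $K\neq G$ is intermediate, then $\bb_K$ contains a nonzero element of $\Lambda^+$. By \eqref{eq:noweight}, $\bb_K\not\subset\ee$, so $\bb_K\supset\df$. Thus $K\subset K_X$. Taking $K=K_X$ gives $\bb_{K_X}=\df$ and $A=\C$.

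Finally, up to constants, $\gamma$ sends the two Casimir operators to $|p(\zeta)|^2$ and $|\zeta|^2$. By irreducibility, $|p(\zeta)|^2=a|\zeta|^2$ on $\df$ for some $a>0$. Hence $|p(\zeta)|^2-a|\zeta|^2$ is invariant under translation by $\df$. \qed

\section{Transfer maps and real forms}\label{sec:transfer}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By \eqref{eq:criterion}, $\ee$ has a $W$-stable complement $\df'\supset\bb_K$. We take $s=(p|_{\df'})^{-1}$. The vector $\lambda-s(p(\lambda))$ depends only on $\lambda$ modulo $\df'$, hence only on $\tau$. Put
$$\zeta=\lambda+\rho_X+s\big(x-p(\lambda)-\widetilde\rho_X\big).$$
Then $p(\zeta)=x$ by Proposition~\ref{prop:split}. So $Df=\gamma(D)(\zeta)f$ for $D\in\D[\ee]$. An operator $D\in\D[\df']\subset\D_K(F)$ acts on functions of type $\tau$ by $\gamma(D)(\lambda+\rho_X)=\gamma(D)(\zeta)$. These two algebras generate $\D_G(X)$, so $Df=\gamma(D)(\zeta)f$ for all $D\in\D_G(X)$. In particular, $Z(\g)$ acts on $f$ with infinitesimal character $\zeta+\rho-\rho_X=S_\tau(x)$.

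The converse holds because $\D_K(F)$ acts by scalars on functions of type $\tau$.
\end{proof}

For instance, for $S^{15}=\Spin(9)/\Spin(7)$ and $\tG=\SO(16)$, we have $\lambda=\frac12(j,k,k,k)$, $p(\lambda)=j$, $\widetilde\rho_X=7$ and $s(x)=\frac12(x,0,0,0)$. We recover the formula $S_\tau(x)=\frac12(x,k+5,k+3,k+1)$ of \cite[\S\,6.6]{KK1}.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $K=(G^\theta)^0$ and $\g=\kk\oplus\pp$. Take a $\theta$-invariant Casimir element of $\tG$, and let $\Delta$ be the corresponding Laplacian on $X$. Its symbol $Q$ is an inner product on $(\g/\h)^*=\pp^*\oplus(\kk/\h)^*$, and the two summands are orthogonal by $\theta$-invariance. As $\Delta$ preserves each $V_\lambda$, it induces a $G$-invariant operator on $G/K$. Hence $Q|_{\pp^*}$ is $K$-invariant.

Decompose $\g$ into its center and its minimal $\theta$-stable semisimple ideals. The nonzero intersections of the latter with $\pp$ are irreducible, nontrivial and pairwise inequivalent $K$-modules. So $Q|_{\pp^*}$ extends to an inner product on $\g^*$ that is invariant under $G$ and $\theta$. Let $C$ be its Casimir element and $\|\cdot\|$ its norm.

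The second-order symbol of $\Delta-\dd\ell(C)$ lies in $S^2(\kk/\h)^H$. Thus this operator belongs to $\D_K(F)=\D[\bb_K]$ modulo operators of order one. Taking quadratic terms under $\gamma$, we find $|p(\zeta)|^2=\|\zeta\|^2$ for $\zeta\in\bb_K$. Hence $\ee\cap\bb_K=\{0\}$.
\end{proof}

\section{Explicit generation by centers}\label{sec:explicit}

In this section we prove Theorem~\ref{thm:main}.

\subsection{The subgroup $L$}

The algebra $\hh$ contains its own centralizer, so it is self-normalizing. Write
$$(\g,\hh)=(\g_0,\g_0)\oplus\bigoplus_i(\g_i,\hh_i),$$
where $\g_0$ contains the center of $\g$ and the $(\g_i,\hh_i)$ are the factors of $X$.

\begin{fact}[Kr\"amer \cite{Kr}, Brion \cite{Br87}, Mikityuk \cite{Mi}; spherical roots from \cite{BP}]\label{fact:list}
Up to isomorphism, each factor is an irreducible symmetric pair, or $(\g_2,\su_3)$, or $(\so_7,\g_2)$, or a pair in Table~\ref{table}. Up to positive scalars, $\Sigma$ is the union of the sets of spherical roots of the factors. For the pairs in the table, this set is $\Sigma_i^b\sqcup\Sigma_i^f$.
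\end{fact}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|l|l|l|}
\hline
& $\g_i$ & $\hh_i$ & $\lf_i$\\ \hline
1 & $\su_{2n+1}$ $(n\geq2)$ & $\ssp_n+\uu_1$ & $\uu_{2n}$\\
2 & $\so_{2n+1}$ $(n\geq3)$ & $\uu_n$ & $\so_{2n}$\\
3 & $\ssp_{n+1}$ & $\ssp_n+\uu_1$ & $\ssp_n+\ssp_1$\\
4 & $\so_9$ & $\spin_7$ & $\so_8$\\
5 & $\so_{10}$ & $\spin_7+\so_2$ & $\so_8+\so_2$\\
6 & $\su_{n+1}+\su_n$ $(n\geq2)$ & $\uu_n$ & $\uu_n+\su_n$\\
7 & $\so_{n+1}+\so_n$ $(n\geq4)$ & $\so_n$ & $2\so_n$\\
8 & $\ssp_{n+2}+\ssp_2$ & $\ssp_n+\ssp_2$ & $\ssp_n+2\ssp_2$\\
9 & $\su_{n+2}+\ssp_{m+1}$ & $\uu_n+\ssp_m+\ssp_1$ & $\uu_n+\ssp_m+2\ssp_1$\\
10 & $\ssp_{n+1}+\ssp_{m+1}$ & $\ssp_n+\ssp_m+\ssp_1$ & $\ssp_n+\ssp_m+2\ssp_1$\\
11 & $\ssp_{n+1}+\ssp_{m+1}+\ssp_{k+1}$ & $\ssp_n+\ssp_m+\ssp_k+\ssp_1$ & $\ssp_n+\ssp_m+\ssp_k+3\ssp_1$\\
12 & $\ssp_{n+1}+\ssp_2+\ssp_{m+1}$ & $\ssp_n+\ssp_m+2\ssp_1$ & $\ssp_n+\ssp_m+4\ssp_1$\\
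13 & $\so_8$ & $\g_2$ & $\so_7$\\
14 & $3\ssp_1$ & $\ssp_1$ & $2\ssp_1$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|l|l|l|}
\hline
& $L_i/\widehat H_i$ (locally) & $\Sigma_i^b$ & $\Sigma_i^f$\\ \hline
1 & $\SU(2n)/\Sp(n)$ & $e_j-e_{j+2}$, $j\leq 2n-1$ odd & $e_j-e_{j+2}$, $j\leq2n-1$ even\\
2 & $\SO(2n)/\mathrm U(n)$ & $e_j-e_{j+2}$, $j\leq n$ odd & $e_j-e_{j+2}$, $j\leq n$ even\\
3 & $S^2$ & $\kappa$ & $\alpha$\\
4 & $S^7$ & $e_1$ & $e_2+e_3+e_4$\\
5 & $S^7$ & $e_1-e_2,\ e_2\pm e_5$ & $e_3+e_4$\\
6 & $\SU(n)$ & $\Pi$ & $\Pi'$\\
7 & $\SO(n)$ & $\Pi$ & $\Pi'$\\
8 & $\Sp(2)$ & $e_1-e_2,\ e_2-e_3,\ e_3\pm e_4$ & $\Pi'$\\
9 & $S^3$ & $e_1-e_2,\ e_2-e_{n+1},\ e_{n+1}-e_{n+2},\ \kappa'$ & $\alpha'$\\
10 & $S^3$ & $\kappa,\ \kappa'$ & $\alpha+\alpha'$\\
11 & $\Sp(1)^3/\Sp(1)$ & $\kappa,\ \kappa',\ \kappa''$ & $\alpha,\ \alpha',\ \alpha''$\\
12 & $S^3\times S^3$ & $\kappa,\ \Pi',\ \kappa''$ & $\alpha,\ \alpha''$\\
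13 & $S^7$ & $e_1\pm e_4$ & $e_2+e_3$\\
14 & $S^3$ & $\alpha,\ \alpha'$ & $\alpha''$\\ \hline
\end{tabular}

\smallskip
\caption{The factors that are not isotropy irreducible. Here $n\geq1$ and $m,k\geq0$, and $2\ssp_1$ means $\ssp_1+\ssp_1$. The $e_j$ are standard coordinates, set to $0$ beyond their range; zero vectors are omitted. We write $\Pi$ for the simple roots, $\alpha$ for the first of them, and $\kappa=e_1+e_2$ for a symplectic summand (omitted for $\ssp_1$). Primes refer to the second and third summands of $\g_i$.}\label{table}
\end{table}

For the factors not in the table, we let $\lf_i=\hh_i$, let $\Sigma_i^b$ be the set of all spherical roots, and let $\Sigma_i^f=\emptyset$. These factors are isotropy irreducible, so $\Sigma_i^b$ is irreducible.

In rows 13 and 14 there are three choices of $\lf_i$. They are permuted by an automorphism of order three, as are the three spherical roots. Any two of these roots span a plane containing a nonzero element of $\Lambda^+$, such as $e_1$ in row 13 and $\alpha+\alpha'$ in row 14. By \eqref{eq:noweight}, at most one of the three lies in $\ee$. We choose $\lf_i$ so that $\Sigma_i^b\cap\ee=\emptyset$.

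Let $L$ be the intermediate subgroup with Lie algebra $\g_0\oplus\bigoplus_i\lf_i$, and let $\Sigma^b$ and $\Sigma^f$ be the unions of the $\Sigma_i^b$ and of the $\Sigma_i^f$. There is at least one factor, so $L\neq G$.

\begin{lemma}\label{lem:L}
We have $\bb_L=\R\Sigma^b$, and $L$ is generating. In particular, $\Sigma_1\subset\Sigma^f$.
\end{lemma}

\begin{proof}
For each row of the table, $G_i/L_i$ is locally a product of spheres and Grassmannians. Their weights, given by the Cartan--Helgason theorem, lie in $\R\Sigma_i^b$. Outside rows 13 and 14, the span of each irreducible component of $\Sigma_i^b$ contains a nonzero weight; this is also clear for the factors not in the table. In rows 13 and 14, the nonzero weights have a nonzero component on both lines. So $\bb_L=\R\Sigma^b$ by \eqref{eq:span}. No component of $\Sigma^b$ lies in $\ee$, by \eqref{eq:noweight} and our choice in rows 13 and 14. We conclude by \eqref{eq:criterion}.
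\end{proof}

We shall also use the following theorem.

\begin{fact}[Helgason \cite{He}]\label{fact:Helgason}
Let $(\g,\h)$ be an irreducible symmetric pair. The restriction $\C[\g]^G\to\C[\h^\perp]^H$, or equivalently $\C[\tf^*]^{W_G}\to\C[\af^*]^W$, is surjective if and only if $(\g,\h)$ is not one of the first four pairs in Theorem~\ref{thm:main}.(2).
\end{fact}

\subsection{Proof of Theorem~\ref{thm:main}.(1)}

By Lemmas \ref{lem:L} and~\ref{lem:Du}.(2), it is enough to prove that $\dd r:Z(\lf)\to\D_L(L/H)$ is surjective on principal symbols. Set
$$\vv_0=\hh\cap\h^\perp,\qquad\vv_i=\lf_i\cap\hh_i^\perp,\qquad\vv=\textstyle\bigoplus_{i\geq1}\vv_i .$$
Since invariant vector fields commute, $\vv_0$ is central in $\hh$. By Lemma~\ref{lem:normalizer}, the map on symbols is the restriction
\begin{equation}\label{eq:res}
\C[\lf]^L\longrightarrow\C[\vv_0\oplus\vv]^H=\C[\vv_0]\otimes\bigotimes_{i\geq1}\C[\vv_i]^{\widehat H_i}.
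\end{equation}
By induction on the degree, it suffices to check that each map $\C[\lf_i]^{L_i}\to\C[\vv_i]^{\widehat H_i}$ is onto, and that the image of \eqref{eq:res} contains the linear forms on $\vv_0$.

For the first point, the fibers in the table are classical symmetric spaces, covered by Fact~\ref{fact:Helgason}, with two exceptions. In row 13 the fiber is $\Spin(7)/G_2$, and the invariants are generated by the squared norm. In row 11, $\vv_i$ is the space of triples of vectors in $\R^3$ with sum zero, and the invariants are generated by the three squared norms.

For the second point, the center of $\lf$ lies in $\hh$. So it defines invariant linear forms that vanish on $\vv$. They span the dual of $\vv_0$ provided that $\vv_0\cap[\lf,\lf]=\{0\}$. Let $v\in\vv_0\cap[\lf,\lf]$. The center of $\hh_i$ meets $[\lf_i,\lf_i]$ nontrivially only in rows 2 and 3, where it has dimension one. So $v$ lies in the sum of these centers.

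In these two rows, $\hh_i^\perp\subset\g_i$ carries a complex polynomial that transforms by a nontrivial character of $\widehat H_i$. In row 3 it is the projection to $\vv_i\simeq\C$. In row 2, where $\hh_i^\perp\simeq\C^n\oplus\bigwedge^2\C^n$, it sends $(y,\eta)$ to $\eta^{n/2}$ or to $y\wedge\eta^{(n-1)/2}$, according to the parity of $n$. Choose $\xi\in\hh^\perp$ at which none of these polynomials vanishes. The components of the stabilizer $\hh_\xi$ in these factors lie in $[\hh_i,\hh_i]$, so $v\perp\hh_\xi$. By Lemma~\ref{lem:normalizer}, the compact groups $H$ and $\widehat H$ have the same orbit through $\xi$. Hence $\hh=\h+\hh_\xi$. As $v\perp\h$, we get $v=0$. \qed

\smallskip
Surjectivity of \eqref{eq:res} passes to any intermediate subgroup of $L$, since invariants on a submodule extend to invariants on the whole module. Thus Theorem~\ref{thm:main}.(1) also holds with $K_X\subset L$ in place of $L$.

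\subsection{Proof of Theorem~\ref{thm:main}.(2)}

By the previous paragraph and Lemmas \ref{lem:L} and~\ref{lem:Du}.(3), we must decide when $\C[\tf^*]^{W_G}\to\C[\R\Sigma^b]^W$ is onto. This can be checked factor by factor. For symmetric factors the answer is Fact~\ref{fact:Helgason}. The two other factors outside the table have rank one, and the Casimir element suffices.

In the table, outside rows 5 and 13 and row 8 with $n\geq2$, the irreducible components of $\Sigma_i^b$ lie in distinct simple ideals of $\g$. The span of each component is of one of three kinds:
\begin{itemize}
\item[(a)] a line, whose invariants are generated by the squared norm;
\item[(b)] the whole Cartan subspace of a simple ideal, with its full Weyl group;
\item[(c)] the subspace supported on a subset of the coordinates of $\su_N$ or $\so_{2N+1}$, on which $W$ acts by all permutations or all signed permutations, respectively.
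\end{itemize}
In case (c) the invariants are generated by power sums. So restriction is onto in all three cases.

It is not onto in the remaining rows. In row 5, the system $D_3$ has a cubic invariant and $\so_{10}$ has none. In row 8 with $n\geq2$, the system $D_4$ has three linearly independent quartic invariants and $\ssp_{n+2}$ has two. In row 13, the system $A_1\times A_1$ has two quadratic invariants and $\so_8$ has one. \qed

\subsection{Proof of Theorem~\ref{thm:main}.(3)}

By Proposition~\ref{prop:split} and Lemma~\ref{lem:Du}.(3), we must decide when $\C[\tf^*]^{W_G}\to\C[\ee]^W$ is onto. We have $\ee=\ee_0\oplus\R\Sigma_1$, where $\ee_0$ is $W$-fixed. The condition on vector fields says exactly that the map is onto in degree one. So it is necessary.

Conversely, assume that it holds. The image then contains $\C[\ee_0]$, and by induction on the degree it suffices to prove surjectivity onto $\C[\R\Sigma_1]^W$. By Lemma~\ref{lem:L}, $\Sigma_1$ is a union of components of $\Sigma^f$. In every row of the table, the components of $\Sigma_i^f$ lie in distinct ideals of $\g$ and are of the kinds (a), (b), (c). This gives the required surjectivity. \qed

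\section{Two counterexamples}\label{sec:examples}

\begin{example}[Failure of the tensor product decomposition]\label{ex:tensor}
Let $n\geq1$ and $X=S^{4n+3}\times S^3\subset\mathbb H^{n+1}\times\mathbb H$, with $\tG=\SO(4n+4)\times\SO(4)$. Let $G$ be the image of $\Sp(n+1)\times\Sp(1)\times\Sp(1)$ acting by
$$(g,u,v)\cdot(y,z)=(gyv^{-1},uzv^{-1}).$$
Under $\Sp(n+1)\times\Sp(1)$, the harmonics of degree $j$ on $S^{4n+3}$ form the sum of the modules of highest weight $\big((\frac{j+a}2,\frac{j-a}2,0,\dots,0),a\big)$, where $0\leq a\leq j$ and $a\equiv j\bmod2$; see \cite[\S\,6.5]{KK1}. By the Clebsch--Gordan rule, $\OO(X)$ is multiplicity-free under $G$, with highest weights
$$\Big(\big(\tfrac{j+a}2,\tfrac{j-a}2,0,\dots,0\big),\,b,\,c\Big),\qquad|a-b|\leq c\leq a+b,\quad a+b+c\text{ even}.$$
In the coordinates $(j,a,b,c)$, which are orthogonal, we have $p(j,a,b,c)=(j,b)$. There is no nonzero $\tG$-invariant vector field, so $\df=\ee^\perp=\{a=c=0\}$. On $\Lambda^+$, the equations $a=c=0$ force $b=0$. Hence $G/K_X=\mathbb HP^n$, and the fiber $S^3\times S^3$ has rank $3$, whereas $\rank\tG/\tH=2$ and $\rank G/H=4$.

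By Theorem~\ref{thm:structure}.(2), every generating $K$ contains $K_X$. So the Laplacian of the factor $S^3$ of $X$ belongs to both $\D_{\tG}(X)$ and $\D_K(F)$. Thus multiplication $\D_{\tG}(X)\otimes\D_K(F)\to\D_G(X)$ is not bijective for any intermediate $K$, although $\tG/\tH$ is a symmetric space.
\end{example}

\begin{example}[The condition on vector fields]
Let $X=S^{2n+1}$, $\tG=\SO(2n+2)$ and $G=\SU(n+1)$, with $n\geq2$. The Hopf vector field violates the condition in Theorem~\ref{thm:main}.(3). Here even ordinary generation fails. The weights are $\lambda=ke_1-le_{n+1}$ with $k,l\geq0$, and $\gamma$ identifies
$$\D_{\tG}(X)=\C[(k+l+n)^2]\ \subset\ \D_G(X)=\C[(k+l+n)^2,\,k-l].$$
Evaluation at $(k,l)=(1,-n)$ and at $(k,l)=(-n,1)$ gives two distinct characters of $\D_G(X)$. They agree on $\D_{\tG}(X)$. They also agree on $\dd\ell(Z(\g))$, because in both cases $\lambda+\rho$ is a permutation of $\rho$ modulo $(1,\dots,1)$. So case (i)$'$ should be added to the exception in \cite[Th.\,1.3.(3)]{KK1}, as stated in the arXiv version.
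\end{example}

\end{document}
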